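# The Lai–Robbins theorem with covariates: the exact cost of learning in covariate-adjusted adaptive designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patients arrive with i.i.d. covariates and are allocated to one of $K$ treatments whose responses follow a generalized linear model. We determine the smallest possible regret, which for binary responses is the expected number of avoidable failures. For every bounded covariate distribution that identifies the parameter, and for almost every parameter, it is
$$\big(c_{\exp}+\tfrac12\operatorname{tr}(HI^{+})+o(1)\big)\log n .$$
The first term is a Graves–Lai exploration cost. The second is the cost of locating the boundaries between the groups of patients who need different treatments. We prove the lower bound for all uniformly good designs. We attain it with one design that knows neither the covariate law nor the horizon. No margin, density, minimum-gap or covariate-diversity condition is assumed.

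## 1. Introduction

Zhang, Hu, Cheung and Chan [1] developed the asymptotic theory of covariate-adjusted response-adaptive designs. The aim of such designs is to give inferior treatments as rarely as possible while still permitting inference. The authors close by noting that "the means to define and obtain an optimal allocation scheme is still unclear". Their own designs have positive limiting allocation probabilities, so their regret grows linearly. We find the smallest regret that any design can have.

**Previous results.** Without covariates, Lai and Robbins [2] found the exact coefficient of $\log n$. Graves and Lai [3] extended their theorem to structured models; see also [4]. With covariates, the best results I know are the following.

- For *finitely many* covariate values and Gaussian linear responses, the exact constant was found by Hao, Lattimore and Szepesvári [5] and by Tirinzoni et al. [6]. The general theories of Dong and Ma [7] and of Wagenmaker and Foster [8] need finitely many decisions or a positive minimum gap. The continuous case is posed as an open direction at the end of [5].
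- For *continuous* covariates, Woodroofe [9] and Sarkar [10] proved the myopic rule asymptotically optimal in discounted Bayesian one-armed problems. Their assumptions make exploration unnecessary [11, §3.4].
- Goldenshluger and Zeevi [11, 12] and Bastani, Bayati and Khosravi [13] obtained the *order* $\log n$ under margin and nondegeneracy conditions, without matching constants. Kim, Lai and Xu [14] discuss further extensions of bandit theory to covariates.

**What is new.** We obtain the exact constant for arbitrary bounded covariate distributions. It is not the Graves–Lai constant: a second term of the same order appears, and the two terms add. To my knowledge even the order $\log n$ was not known in this generality.

The proof has three main ingredients.

1. Convexity supplies, at almost every parameter, the regularity that is usually assumed.
2. A martingale on the *parameter space* turns local Bayes bounds into a pointwise lower bound.
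3. The design explores only until it can certify that its plug-in rule has small regret.

The theorem is asymptotic and assumes a correctly specified model. The design proves attainability and is not tuned for practical sample sizes.

## 2. Model and main theorem

We identify a covariate with the array $x=(o_a,\phi_a)_{a\le K}$ of offsets $o_a\in\mathbb R$ and features $\phi_a\in\mathbb R^d$. It ranges over a known compact set $\mathcal X$, scaled so that $|\phi_a|\le1$. The covariates $X_1,X_2,\dots$ are i.i.d. with law $\rho$. Our only assumption on $\rho$ is identifiability: $\mathbb E\sum_a\phi_a\phi_a^\top$ is nonsingular.

The parameter $\theta$ lies in a known bounded open set $\Theta\subset\mathbb R^d$. Given covariate $x$ and arm $a$, the response has density
$$f_\theta(y\mid x,a)=e^{\eta y-b(\eta)},\qquad \eta=\eta_\theta(x,a)=o_a+\phi_a\cdot\theta,$$
with respect to a fixed nondegenerate probability measure. We assume $b$ is finite on $\mathbb R$. The mean response is $\mu(\eta)=b'(\eta)$. This covers normal regression with known variance, logistic regression and Poisson regression, with treatment-specific or shared coefficients. Write $\mathrm{KL}_{\theta,\theta'}(x,a)$ for the Kullback–Leibler divergence between the response laws.

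A *rule* $\pi$ is a Markov kernel from $\mathcal X$ to the arms. Define
$$\Delta_\theta(x,a)=\max_{a'}\mu(\eta_\theta(x,a'))-\mu(\eta_\theta(x,a)),\qquad r_\theta(\pi)=\mathbb E\sum_a\pi(a|X)\Delta_\theta(X,a).$$
The *plug-in rule* $\pi_\theta$ selects the optimal arm $a_\theta(x)$ of lowest index.

A *design* chooses a rule $\pi_t$ from the past data and independent randomization, and gives patient $t$ the arm $A_t\sim\pi_t(\cdot|X_t)$. As in [2], it does not depend on a horizon. Its regret is
$$R_n(\theta)=\mathbb E_\theta\sum_{t\le n}\Delta_\theta(X_t,A_t)=\mathbb E_\theta\sum_{t\le n}r_\theta(\pi_t).$$
A design is *good at* $\theta$ if $R_n(\theta)=o(n^\alpha)$ for every $\alpha>0$. It is *good* if it is good at Lebesgue-almost every $\theta\in\Theta$. This class contains the uniformly good designs of Lai and Robbins.

Let $\phi^*$ and $\eta^*$ be the feature and linear predictor of $a_\theta(X)$. Put
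$$I=I(\theta)=\mathbb E\,b''(\eta^*)\phi^*\phi^{*\top},\qquad S=S(\theta)=\operatorname{range}I .$$
Let $\Pi$ be the orthogonal projection onto $S$, and $I^+$ the pseudoinverse of $I$. Optimal treatment reveals $\Pi\theta$ and nothing more. The alternatives that it cannot detect, and under which it is wrong, form the set
$$B(\theta)=\{\theta'\in\Theta\cap(\theta+S^\perp):\ r_{\theta'}(\pi_\theta)>0\}.$$

Call $\theta$ **regular** if the following hold.

- **(R1)** Almost surely, all optimal arms have the same feature vector.
- **(R2)** $r_{\theta+v}(\pi_\theta)=0$ for all sufficiently small $v\in S^\perp$.
- **(R3)** $r_{\theta+h}(\pi_\theta)=\frac12h^\top Hh+o(|h|^2)$ for some symmetric matrix $H=H(\theta)$.

For regular $\theta$ define
$$c_{\exp}(\theta)=\inf\Big\{\int\Delta_\theta\,dw:\ \int \mathrm{KL}_{\theta,\theta'}\,dw\ge1\ \text{ for all }\theta'\in B(\theta)\Big\},$$
where $w$ ranges over finite measures on $\operatorname{supp}\rho\times\{1,\dots,K\}$. Define also
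$$c_{\rm bd}(\theta)=\tfrac12\operatorname{tr}(HI^+),\qquad c_*(\theta)=c_{\exp}(\theta)+c_{\rm bd}(\theta).$$

**Theorem.**

**(a)** *For every $\rho$, almost every $\theta\in\Theta$ is regular, and $c_*(\theta)$ is finite at every regular $\theta$.*

**(b)** *For every $\rho$ and every good design, even one that knows $\rho$,*
$$\liminf_{n\to\infty}\frac{R_n(\theta)}{\log n}\ge c_*(\theta)\quad\text{for almost every }\theta\in\Theta .$$

**(c)** *There is one design such that, for every $\rho$ and every regular $\theta\in\Theta$,*
$$\limsup_{n\to\infty}\frac{R_n(\theta)}{\log n}\le c_*(\theta).$$
*Its estimator satisfies $\sqrt n\,\Pi(\hat\theta_n-\theta)\Rightarrow N(0,I^+)$.*

**(d)** *Let $\mathcal A$ be any design whose regret $R_n^{\mathcal A}$ is $o(n)$ at every $\theta$, for each $\rho$ under consideration. The design in (c) can be chosen so that, at every $\theta\in\Theta$, regular or not,*
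$$R_n(\theta)\le C(\log n)^{16}+(\log n)^2R_n^{\mathcal A}(\theta)\qquad(n\ge2).$$
*The constant $C$ is uniform in $\rho$ and on compact subsets of $\Theta$.*

By (d), the design can be made good at *every* $\theta$ whenever some design is. It also inherits worst-case guarantees on compact sets up to logarithmic factors.

By Lemma 3 below, every design with sublinear regret is locally asymptotically normal with information $I$. So the covariance in (c) is the Hájek bound for all such designs.

The words "almost every" in (b) play the same role as in Le Cam's theorem on superefficiency [19, Ch. 8], because $c_{\rm bd}$ is an estimation cost. If $\rho$ has finite support, then $H=0$ and we recover the Graves–Lai constant. For smooth covariate densities, $H$ is a surface integral over the decision boundaries; compare the curvature calculation in [15].

**Example.** Take two arms with unit-variance normal responses and means $\alpha_a+\beta_az$, where $z$ is uniform on $[-1,1]$. Let $g(z)$ be the difference of the means, and let $\Theta$ be a sufficiently large ball.

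- Suppose $g$ has no zero in $[-1,1]$. Then $c_{\rm bd}=0$. Moving exploration mass to the endpoints while preserving its mean keeps its cost and does not decrease its information. Hence $c_*=c_{\exp}=2/|g(1)|+2/|g(-1)|$.
- Suppose $g$ changes sign at $z_0\in(-1,1)$. Then $I$ is nonsingular and $c_{\exp}=0$. With $e=(1,z_0,-1,-z_0)^\top$ we have $H=ee^\top/(2|g'|)$ and $e^\top I^{-1}e=16/(1-z_0^2)$. Hence
$$c_*=c_{\rm bd}=\frac{4}{|g'|(1-z_0^2)}=\frac2{|g(1)|}+\frac2{|g(-1)|}.$$

In the second case every fine discretization of $z$ that avoids $z_0$ has $c_*=0$. So the continuous answer is not the limit of the finite ones. Adding a third arm that is strictly inferior everywhere makes both terms positive.

**Corollary.** *In the normal model, let $\theta$ be regular with $I$ nonsingular and $H\ne0$. Thompson sampling with a nondegenerate Gaussian prior has $\limsup R_n(\theta)/\log n\ge2c_*(\theta)>0$. It is therefore not asymptotically optimal.*

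## 3. Local geometry

Fix a closed ball $\Omega$ whose interior contains $\overline\Theta$. Positive constants $c,C$ may change from line to line. They may depend on $\rho$ and the true $\theta$ unless stated otherwise.

Let $\delta_\theta(x,a)=\max_{a'}\eta_\theta(x,a')-\eta_\theta(x,a)$. For parameters in $\Omega$,
$$\Delta_\theta\asymp\delta_\theta,\qquad \mathrm{KL}_{\theta,\theta'}\asymp(\phi_a\cdot(\theta'-\theta))^2,$$
and $r_\theta(\pi)$ is Lipschitz in $\theta$, uniformly in $\pi$.

Let $E_\varepsilon$ be the set of $x$ at which every inferior arm has $\delta_\theta>\varepsilon$. Then $\rho(E_\varepsilon)\uparrow1$ as $\varepsilon\downarrow0$. The probability $p(\pi)$ that $\pi$ selects an inferior arm satisfies
$$p(\pi)\le\rho(E_\varepsilon^c)+Cr_\theta(\pi)/\varepsilon. \tag{1}$$

**Lemma 1.** *Almost every $\theta$ is regular. On the set where (R1) holds, $S(\theta)$ takes only countably many values.*

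*Proof.* For fixed $x$, two arms with different features tie only on a hyperplane of parameters. By Fubini's theorem, (R1) holds almost everywhere.

Let $\theta$ satisfy (R1). For small $\varepsilon$, the matrix $\mathbb E[\phi^*\phi^{*\top};E_\varepsilon]$ has range $S(\theta)$. If $|\theta'-\theta|<\varepsilon/2$, the optimal feature is unchanged on $E_\varepsilon$, so $S(\theta')\supset S(\theta)$. Thus $S$ is locally constant on each set $\{\theta:\text{(R1) holds},\ \dim S(\theta)=k\}$. It therefore takes countably many values.

Fix one such value $S\neq\mathbb R^d$ and a translate of $S^\perp$. Let $F$ be the set of $\theta'$ in this translate at which, almost surely, some arm with feature in $S$ is optimal. The means of those arms are constant on the translate. So for any $\theta$ in the translate that satisfies (R1) and has $S(\theta)=S$,
$$F=\{\theta'\in\theta+S^\perp:\ a_\theta(X)\text{ is a.s. optimal at }\theta'\}.$$
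This set is convex and contains $\theta$. Condition (R2) can fail only if $\theta$ lies on its boundary in the translate. The boundary of a convex set is null, so Fubini's theorem gives (R2) almost everywhere.

Finally, let $V(\theta)=\mathbb E\max_a\mu(\eta_\theta(X,a))$. The function $V(\theta)+C|\theta|^2$ is convex on $\Omega$. By Alexandrov's theorem, a convex function has a second-order Taylor expansion almost everywhere. The function $\theta'\mapsto r_{\theta'}(\pi_\theta)$ is $V$ minus a smooth function. It is nonnegative and vanishes at $\theta$, so its linear term is zero. This gives (R3). ∎

For regular $\theta$ write $Q(h)=\frac12h^\top Hh$, $\delta_a=\delta_\theta(X,a)$, $\psi_a=\phi_a-\phi^*$ and $\phi_a^\perp=\phi_a-\Pi\phi_a$.

**Lemma 2.** *Let $\theta\in\Theta$ be regular.*

*(i) Almost surely $|\phi_a^\perp|\le C\delta_a$ for all $a$. The matrix $H$ is positive semidefinite and vanishes on $S^\perp$. The set $B(\theta)$ is bounded away from $\theta$, and $c_{\exp}<\infty$.*

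*(ii) For each rule $\pi$ there is a vector $g(\pi)$ such that, uniformly as $(h,r_\theta(\pi))\to0$,*
$$r_{\theta+h}(\pi)=r_\theta(\pi)+g(\pi)\cdot h+Q(h)+o(|h|^2).$$

*(iii) As $(h,v)\to0$ with $v\in S^\perp$, we have $r_\theta(\pi_{\theta+h+v})=Q(h)+o(|h|^2)$.*

*(iv) Let $\theta'=\theta+h+v\in\Omega$ with $h\in S$ and $v\in S^\perp$. If $0<\varepsilon\le1$ and $r_{\theta+(1+\varepsilon)v}(\pi_\theta)=0$, then every rule satisfies*
$$r_{\theta'}(\pi)\le C\big(r_\theta(\pi)+|h|^2/\varepsilon\big).$$

*(v) If $0<\varepsilon\le1$ and $|h|\le c\varepsilon$, then almost surely*
$$\Delta_{\theta+h}(X,a)\le(1+\varepsilon)\Delta_\theta(X,a)+e(X)\quad\text{for all }a,$$
*where $e\ge0$ and $\mathbb Ee(X)\le C|h|^2/\varepsilon$.*

*Proof.* (i) By (R2), $\phi_a\cdot v\le\delta_a$ almost surely for each small $v\in S^\perp$. Apply this to small positive and negative multiples of an orthonormal basis of $S^\perp$. The claims about $H$ and $B(\theta)$ follow from (R2) and (R3). By identifiability, a large multiple of $\rho\otimes(\text{counting measure})$ is feasible in the definition of $c_{\exp}$.

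(ii) The function $\theta'\mapsto r_{\theta'}(\pi)-r_{\theta'}(\pi_\theta)$ is smooth. By (R1), its Hessian has norm at most $Cp(\pi)$. Combine its Taylor expansion with (1) and (R3).

(iii) Let $\pi=\pi_{\theta+h+v}$, so that $r_\theta(\pi)\to0$. Fix $\lambda\in(-1,1)$. Apply (ii) at $h$ and at $(1+\lambda)h$, eliminate $g(\pi)$, and use $r_{\theta+(1+\lambda)h}(\pi)\ge0$. This gives
$$\lambda r_\theta(\pi)\le(1+\lambda)r_{\theta+h}(\pi)+\lambda(1+\lambda)Q(h)+o(|h|^2). \tag{2}$$
If $r_{\theta+h}(\pi)=o(|h|^2)$, the claim follows by dividing by $\lambda$ and letting $\lambda\to0$ from both sides. In particular it holds for $v=0$.

In general, put $a=a_{\theta+h+v}(X)$ and $a'=a_{\theta+h}(X)$. By (i),
$$\delta_{\theta+h}(X,a)\le(\phi_a-\phi_{a'})\cdot v\le C|v|(\delta_a+\delta_{a'}).$$
Hence $r_{\theta+h}(\pi)\le C|v|(r_\theta(\pi)+|h|^2)$. Inserting this in (2) with $\lambda=1/2$ gives $r_\theta(\pi)=O(|h|^2)$. Therefore $r_{\theta+h}(\pi)=o(|h|^2)$, as required.

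For (iv) and (v) we need a margin inequality. By (R3) for small $h$, and by boundedness for other $h$,
$$\mathbb E\max_a(\psi_a\cdot h-\delta_a)=\mathbb E\,\delta_{\theta+h}(X,a_\theta(X))\le C|h|^2 .$$
Summing this over the $2d$ vectors $h=\pm\sqrt d\,(s/\varepsilon)e_i$ gives
$$\mathbb E\max_a\big(s|\psi_a|-\varepsilon\delta_a\big)\le Cs^2/\varepsilon\qquad(s\ge0,\ \varepsilon>0). \tag{3}$$
All these maxima are nonnegative, since the optimal arm contributes zero.

(iv) The hypothesis gives $\delta_a-\phi_a\cdot v\ge\varepsilon\delta_a/2$ almost surely, for all $a$. Together with (i), this yields
$$\delta_{\theta'}(X,a)\le\max_{a'}\big(|h||\psi_{a'}|-\varepsilon\delta_{a'}/2\big)+C\delta_a+\big(|h||\psi_a|-\delta_a\big).$$
Now apply (3).

(v) For $\theta'\in\Omega$, the gradient of $\mu(\eta_{\theta'}(X,a_\theta(X)))-\mu(\eta_{\theta'}(X,a))$ has norm at most $C(|\psi_a|+\delta_a)$. Thus
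$$\Delta_{\theta+h}(X,a)\le\Delta_{\theta+h}(X,a_\theta(X))+\Delta_\theta(X,a)+C|h|(|\psi_a|+\delta_a).$$
Apply (R3) and (3). ∎

Lemmas 1 and 2(i) prove part (a). Lemma 2(i) also shows that, for $\theta',\theta''\in\Omega\cap(\theta+S^\perp)$, almost surely
$$\mathrm{KL}_{\theta,\theta'}\le C\Delta_\theta^2,\qquad|\mathrm{KL}_{\theta,\theta'}-\mathrm{KL}_{\theta,\theta''}|\le C|\theta'-\theta''|\Delta_\theta. \tag{4}$$

Let $\phi_t$, $\eta_t$ and $\Delta_t$ be the feature, true predictor and gap of the arm given to patient $t$, and let $Y_t$ be the response. Let $\ell_n$ be the log-likelihood of the first $n$ patients. Put
$$Z_n=n^{-1/2}\sum_{t\le n}\phi_t(Y_t-\mu(\eta_t)),\qquad I_n=n^{-1}\sum_{t\le n}b''(\eta_t)\phi_t\phi_t^\top .$$

**Lemma 3.** *Suppose $\theta$ is regular and $R_n(\theta)=o(n)$. Then $I_n\to I$ in $L^1$, $\mathbb E Z_nZ_n^\top\to I$ and $Z_n\Rightarrow N(0,I)$. Uniformly for bounded $u$,*
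$$\ell_n(\theta+u/\sqrt n)-\ell_n(\theta)=u\cdot Z_n-\tfrac12u^\top Iu+o_P(1).$$

*Proof.* By (1), the expected number of inferior allocations is $o(n)$. So $I_n\to I$ by the law of large numbers. The score is a martingale with predictable variation $nI_n$, and its increments have bounded conditional fourth moments. The martingale central limit theorem and Taylor's formula for $b$ give the rest. ∎

*Proof of the Corollary.* Here $c_*=c_{\rm bd}>0$. We may assume $R_n(\theta)=o(n)$, since otherwise the limit superior is infinite. By Lemma 3 and the Gaussian posterior formula, the posterior draw $\theta_t^\sharp$ satisfies $\sqrt t(\theta_t^\sharp-\theta)\Rightarrow N(0,2I^{-1})$. Lemma 2(iii) and Fatou's lemma give $\liminf t\,\mathbb Er_\theta(\pi_{\theta_t^\sharp})\ge2c_{\rm bd}$. Sum over $t$. ∎

## 4. The lower bound

The two costs add because exploration is paid for with large gaps, while boundary errors have small gaps.

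**Proposition 4.** *For a good design and almost every $\theta$, the following holds. If $R_n(\theta)\le A\log n$ along a subsequence, then along it, for every $\gamma>0$,*
$$\liminf\frac1{\log n}\mathbb E_\theta\sum_{t\le n}\Delta_t1\{\Delta_t\ge\gamma\}\ge(1-CA\gamma)c_{\exp}.$$

*Proof.* By Lemma 1 and Fubini's theorem, we may assume that $\theta$ is regular, that the design is good at $\theta$, and that it is good at almost every point of $\Theta\cap(\theta+S^\perp)$. Since $B(\theta)$ is relatively open, the design is good on a dense subset of it.

Take $\theta'$ in this subset. By (R1),
$$m:=\mathbb E\min_a(\Delta_\theta+\Delta_{\theta'})(X,a)>0.$$
Let $\mathcal E=\{\sum_{t\le n}\Delta_t\ge mn/4\}$. Markov's and Hoeffding's inequalities give
$$\mathbb P_\theta(\mathcal E)+\mathbb P_{\theta'}(\mathcal E^c)\le\frac{4(R_n(\theta)+R_n(\theta'))}{mn}+e^{-cn}\le n^{-1+o(1)}.$$
By the Bretagnolle–Huber inequality, the left side is at least $\frac12\exp\{-\mathbb E_\theta\sum_{t\le n}\mathrm{KL}_{\theta,\theta'}(X_t,A_t)\}$.

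Let $w_n$ be the expected occupation measure of $(X_t,A_t)_{t\le n}$, divided by $\log n$. We have shown that $\int\mathrm{KL}_{\theta,\theta'}dw_n\ge1-o(1)$. By (4), these integrals are $CA$-Lipschitz in $\theta'$. So the bound holds uniformly on the bounded set $B(\theta)$.

Again by (4), restricting $w_n$ to $\{\Delta_\theta\ge\gamma\}$ lowers each integral by at most $CA\gamma$. Rescale the restricted measure and apply the definition of $c_{\exp}$. ∎

**Proposition 5.** *Fix any design. For almost every $\theta$ with $R_n(\theta)=o(n)$, and every $\gamma>0$,*
$$\liminf\frac1{\log n}\mathbb E_\theta\sum_{t\le n}\min(\Delta_t,\gamma)\ge c_{\rm bd}.$$

The statement is in the spirit of Rissanen's almost-everywhere coding bound [16]. The dyadic martingale in the proof resembles the one used for local entropy averages [17].

*Proof.* It suffices to treat rational $\gamma$. Define $r^\gamma$ as $r$ with $\Delta$ replaced by $\min(\Delta,\gamma)$. For an integer $M\ge1$ and $\theta'\in\mathbb R^d$, put
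$$F_t(\theta')=\mathbb E_{\theta'}\min\{t\,r^\gamma_{\theta'}(\pi_{t+1}),M\},\qquad f_k=\sum_{4^k\le t<4^{k+1}}F_t/t\le3M .$$
Let $\mathsf A_kf(\theta)$ be the average of $f$ over the dyadic cube of side $2^{-k}$ that contains $\theta$.

*Step 1: coarse and fine averages agree in the long run.* On each unit dyadic cube, $\mathsf A_k$ is a conditional expectation for Lebesgue measure. For each fixed integer $l$, the functions $\mathsf A_{k+l+1}f_k-\mathsf A_{k+l}f_k$, $k\ge|l|$, are bounded martingale differences. Apply the strong law and sum over $-L\le l<L$. For almost every $\theta$,
$$\frac1m\sum_{k=L}^m(\mathsf A_{k+L}f_k-\mathsf A_{k-L}f_k)(\theta)\to0 \tag{5}$$
for all positive integers $L,M$ and all rational $\gamma>0$. Fix such a $\theta$ that is also regular and has $R_n(\theta)=o(n)$.

*Step 2: the fine average is at most about the value at $\theta$.* Let $\theta+h$ lie in the dyadic cube of side $2^{-k-L}$ containing $\theta$, and let $t<4^{k+1}$. Then $t|h|^2\le C4^{-L}$. By Pinsker's inequality, the laws of the first $t$ patients under $\theta$ and $\theta+h$ are within $C2^{-L}$ in total variation.

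For large $k$, Lemma 2(v) with $\varepsilon=2^{-L}$ gives, for every rule,
$$t\,r^\gamma_{\theta+h}(\pi)\le(1+2^{-L})\,t\,r_\theta^\gamma(\pi)+C2^{-L}.$$
Hence, for large $k$,
$$\mathsf A_{k+L}f_k(\theta)\le f_k(\theta)+CM2^{-L}. \tag{6}$$

*Step 3: the coarse average obeys a Bayes bound.* Let $Q_M=\min(Q,M)$, let $\zeta\sim N(0,I^+)$, and put $\beta_M=\mathbb EQ_M(\zeta)$. We claim that, with $4^k\le t<4^{k+1}$,
$$\liminf_{t\to\infty}\mathsf A_{k-L}F_t(\theta)\ge\beta_M-CM2^{-L}. \tag{7}$$
The average is over $\theta_u=\theta+u/\sqrt t$ with $u\in U_t$. Here $U_t$ is a closed cube containing $0$, of side between $2^L$ and $2^{L+1}$.

We first reduce allocation to estimation. Given $\pi$, let $\pi'$ replace every choice having $\Delta_\theta>\gamma/2$ by $a_\theta(x)$. For large $t$, we have $r_{\theta_u}(\pi')\le r^\gamma_{\theta_u}(\pi)$ for all $u\in U_t$. There are two cases.

- If $r_\theta(\pi')>t^{-1/4}$, then $t\,r_{\theta_u}(\pi')\ge M$ throughout $U_t$.
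- Otherwise Lemma 2(ii) shows that $t\,r_{\theta_u}(\pi')$ is uniformly within $o(1)$ of a quadratic in $u$ with Hessian $H$. Let $\hat u$ minimize this quadratic on $U_t$. The minimum is at least $-o(1)$. By the first-order optimality condition, the value at $u$ exceeds the minimum by at least $Q(\hat u-u)$.

In both cases there is $\hat u=\hat u(\pi)$ such that
$$\min\{t\,r^\gamma_{\theta_u}(\pi),M\}\ge Q_M(\hat u-u)-o(1)\qquad(u\in U_t),$$
with $o(1)$ independent of $\pi$ and $u$.

Now define
$$\Psi_U(z)=\inf_{y\in\mathbb R^d}\frac1{|U|}\int_Ue^{u\cdot z-u^\top Iu/2}Q_M(y-u)\,du .$$
This is jointly continuous in the cube $U$ and in $z$. Changing measure by Lemma 3 gives
$$\mathsf A_{k-L}F_t(\theta)\ge\mathbb E_\theta\big[e^{o_P(1)}\Psi_{U_t}(Z_t)\big]-o(1).$$
Pass to a subsequence on which $U_t\to U$. By Fatou's lemma, the lower limit is at least $\mathbb E\Psi_U(Z)$ with $Z\sim N(0,I)$. This is the Bayes risk, for loss $Q_M$, of estimating a uniform $u\in U$ from $\Pi u+\zeta$.

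Any such estimator is a function $y(u')$ of $u'=u+\zeta$, and its error is $y(u')-u'+\zeta$. The law of $(u',\zeta)$ is within $C2^{-L}$ in total variation of the product law of $(u,\zeta)$. Anderson's lemma [19, Lemma 8.5] gives $\mathbb EQ_M(y+\zeta)\ge\beta_M$ for each fixed $y$. This proves (7).

*Conclusion.* Combine (5), (6) and (7), and let $L\to\infty$. We obtain
$$\liminf_m\frac1m\sum_{k\le m}f_k(\theta)\ge\beta_M\log4 .$$
Moreover $\sum_{k\le m}f_k(\theta)\le\mathbb E_\theta\sum_{t\le4^{m+1}}\min(\Delta_t,\gamma)$. Use monotonicity in $n$, and let $M\to\infty$, so that $\beta_M\uparrow c_{\rm bd}$. ∎

*Proof of (b).* For $\Delta\ge0$,
$$(1+\gamma)\Delta\ge\Delta1\{\Delta\ge\gamma\}+\min(\Delta,\gamma^2).$$
If $\liminf R_n(\theta)/\log n$ is finite, apply Propositions 4 and 5 along a subsequence that attains it. Then let $\gamma\to0$. ∎

## 5. The design

Testing before committing, with a fallback if the test fails, appears in [4, 7, 13]. The likelihood ratio with a predictable numerator goes back to Robbins and Siegmund [18]. Those bandit tests cannot be used to identify the optimal rule here, because with continuous covariates it is never known exactly. We test instead that the current rule has small regret.

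**Batches.** Put
$$t_j=\lceil e^{\sqrt j}\rceil,\qquad n_j=t_{j+1}-t_j\sim\frac{t_j}{2\sqrt j},\qquad\lambda_j=\sqrt j+j^{1/4},\qquad\varepsilon_j=\frac1{\log j}.$$
Choose $j_0\ge3$ with $n_j\ge j^5$ for all $j\ge j_0$. Allocate the first $t_{j_0}$ patients uniformly at random. Batch $j\ge j_0$ consists of patients $t_j+1,\dots,t_{j+1}$.

Within batch $j$ write $T=t_j$. A hat on an expectation, or on a quantity defined by one, means that $\rho$ is replaced by the empirical law of $X_1,\dots,X_T$.

**Estimator.** A sparse sequence of *pilot* patients is allocated uniformly. Let $\tilde\theta$ maximize their likelihood over $\Omega$. With $\ell$ the log-likelihood of all patients so far, put
$$\hat\theta\in\arg\max_{\theta'\in\Omega}\{\ell(\theta')-j^2|\theta'-\tilde\theta|^2\},\qquad G=\sum_t\phi_t\phi_t^\top .$$
Write $\|u\|_G^2=u^\top Gu$. The *ellipsoid* is $\{\theta':\|\theta'-\hat\theta\|_G^2\le j^3\}$.

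**Plans.** A *plan* is a continuous map $q:\mathcal X\to[0,1/K]^K$. Under $q$, a patient with covariate $x$ is a *probe* on arm $a$ with probability $q_a(x)$, and otherwise receives $a_{\hat\theta}(x)$. The cost and information of $q$ are
$$\kappa_\theta(q)=\mathbb E\sum_aq_a(X)\Delta_\theta(X,a),\qquad D_{\theta,\theta'}(q)=\mathbb E\sum_aq_a(X)\mathrm{KL}_{\theta,\theta'}(X,a).$$
Fix a sequence $q^1,q^2,\dots$ that is dense among plans in the uniform norm.

**Certificate.** The evidence against $\theta'$ is
$$\Lambda(\theta')=\sum_{\text{probes }t\text{ so far}}\log\frac{f_{\hat\theta(t)}(Y_t|X_t,A_t)}{f_{\theta'}(Y_t|X_t,A_t)},$$
where $\hat\theta(t)$ is the estimate in use when patient $t$ arrived. The sum runs over all batches.

Call $\theta'\in\Theta$ *threatening* if $\operatorname{dist}(\theta',\Theta^c)>1/j$ and $\hat r_{\theta'}(\pi_{\hat\theta})>j^7/T$. Call $\hat\theta$ *certified* if every threatening $\theta'$ in the ellipsoid has $\Lambda(\theta')>\lambda_j$.

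**Choice of plan.** Let $\mathcal T$ be the set of threatening $\theta'$ with
$$\hat{\mathbb E}\big(\phi_{a_{\hat\theta}(X)}\cdot(\theta'-\hat\theta)\big)^2\le j^5/T .$$
Choose $q\in\{q^1,\dots,q^j\}$ to maximize
$$\frac{\inf_{\theta'\in\mathcal T}\hat D_{\hat\theta,\theta'}(q)}{\hat\kappa_{\hat\theta}(q)+\varepsilon_j},\qquad\text{where }\inf\emptyset=\infty. \tag{8}$$

**Batch $j$** runs as follows, with all ties broken measurably.

1. Compute $\tilde\theta,\hat\theta,G$ and $q$ from the first $T$ patients. If $j$ is a fourth power, make the next patient a pilot patient.
2. While $\hat\theta$ is not certified, and for at most $j$ patients, allocate by $q$ and update $\Lambda$.
3. If $\hat\theta$ is still not certified, allocate $j^4$ patients uniformly and recompute $\hat\theta$ and $G$.
4. If $\hat\theta$ is now certified, use $\pi_{\hat\theta}$ for the rest of the batch. Otherwise run the fallback design $\mathcal A$ from scratch for the rest of the batch.

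A fallback with regret $o(n)$ for all $\rho$ and $\theta$ exists. Allocate uniformly at square times, and otherwise plug in the maximum likelihood estimate from those patients. That estimate is consistent by Lemma 6 below.

The estimator $\hat\theta_n$ in the Theorem is the Step 1 estimate of the batch containing patient $n$.

## 6. Analysis of the design

Call events indexed by $j$ *rare* if their probability is $O(j^{-m})$ for every $m$. Call them *negligible* if it is $O(t_j^{-1}j^{-m})$ for every $m$. Negligible events contribute $O(1)$ to the total regret. All statements below are for sufficiently large $j$.

### 6.1 A guarantee at every parameter

In this subsection constants do not depend on $\rho$ or $\theta$.

**Lemma 6.** *For any design and $0<u\le n$, with probability at least $1-Cn^de^{-u/2}$,*
$$\ell_t(\theta')-\ell_t(\theta)\le u+C-c\|\theta'-\theta\|^2_{G_t}\quad\text{for all }t\le n,\ \theta'\in\Omega,$$
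*where $G_t=\sum_{s\le t}\phi_s\phi_s^\top$.*

*Proof.* Fix $\theta'$, write $\eta_s'=\eta_{\theta'}(X_s,A_s)$, and put
$$\beta_s=\tfrac12\{b(\eta_s)+b(\eta'_s)\}-b\big(\tfrac12(\eta_s+\eta_s')\big)\ge c(\eta_s-\eta_s')^2 .$$
Then $\exp\{\frac12(\ell_t(\theta')-\ell_t(\theta))+\sum_{s\le t}\beta_s\}$ is a martingale with mean one. Apply Ville's maximal inequality at each point of a $1/n$-net of $\Omega$.

The conditional means of $e^{|Y_s|}$ are bounded, so $\sum_{s\le n}|Y_s|\le Cn$ except with probability $e^{-n}$. On that event, passing from the net to $\Omega$ changes both sides by $O(1)$. ∎

Outside a negligible event $\mathcal N_j$, the following three facts hold.

*First, $\theta$ lies in the ellipsoid.* Lemma 6 with $n=t_{j+1}$ and $u=j$ shows that each estimate computed in batch $j$ satisfies
$$c\|\hat\theta-\theta\|_G^2+j^2|\hat\theta-\tilde\theta|^2\le j+C+j^2|\theta-\tilde\theta|^2\le Cj^2. \tag{9}$$

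*Second, $\Lambda(\theta)\le\lambda_j$ at all times.* Indeed $e^{\Lambda(\theta)}$ is a martingale with mean one, so this fails with probability at most $e^{-\lambda_j}$.

*Third, empirical and true regrets are comparable.* For all $\theta',\theta''\in\Omega$,
$$\hat r_{\theta'}(\pi_{\theta''})\le C\{r_{\theta'}(\pi_{\theta''})+j/T\},\qquad r_{\theta'}(\pi_{\theta''})\le C\{\hat r_{\theta'}(\pi_{\theta''})+j/T\}. \tag{10}$$
To see this, note that the sets $\{x:\delta_{\theta'}(x,a_{\theta''}(x))>s\}$ are Boolean combinations of boundedly many half-spaces. They therefore form a VC class. The relative deviation inequalities [20, Theorem 5.1] imply that, with probability at least $1-2e^{-j}$, every set $E$ in such a class satisfies
$$\rho(E)\le2\hat\rho(E)+C(\log T+j)/T,$$
and the same with $\rho$ and $\hat\rho$ exchanged. Integrate over the bounded range of $s$ and use $\delta\asymp\Delta$.

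Now suppose $\operatorname{dist}(\theta,\Theta^c)>1/j$ and $\mathcal N_j$ does not occur. If $\hat\theta$ is certified, then $\theta$ is not threatening. By (10),
$$r_\theta(\pi_{\hat\theta})\le Cj^7/T. \tag{11}$$
Such a batch therefore contributes at most $Cj^7+R_n^{\mathcal A}(\theta)$ to $R_n(\theta)$. At most $(\log n)^2$ batches start before time $n$. The finitely many earlier batches contribute an amount that is bounded on compact subsets of $\Theta$. This proves **(d)**.

### 6.2 The fallback is almost never used

From now on fix $\rho$ and a regular $\theta\in\Theta$.

**Lemma 7.** *Outside a negligible event, $G\succeq cTj^{-1/2}\Pi$ at the start of batch $j$.*

*Proof.* Call batch $i$ *informative* if its own sum of $\phi_t\phi_t^\top$ is at least $cn_i\Pi$. Let $\mathcal U_i$ be the event that Step 4 uses either $\mathcal A$ or a rule satisfying (11), and yet batch $i$ is not informative.

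In either case Step 4 treats $(1-o(1))n_i$ patients with conditional expected regret $o(n_i)$. By (1) and the law of large numbers, $\mathbb P(\mathcal U_i\mid\text{earlier batches})\le\alpha_i$ for a deterministic sequence $\alpha_i\to0$.

Consider the $\lfloor\sqrt j\rfloor$ batches just before batch $j$. They have $t_i\asymp T$ and $n_i\asymp T/\sqrt j$. The probability that all their $\mathcal U_i$ occur is at most $(\max\alpha_i)^{\lfloor\sqrt j\rfloor}\le T^{-2}$. The union of their $\mathcal N_i$ is negligible. Outside these two events, one of these batches is informative. ∎

Call an estimate in batch $j$ *accurate* if $\theta$ lies in its ellipsoid, (10) holds, $G\succeq cTj^{-1/2}\Pi$, and $|\hat\theta-\theta|\le Cj^{-1/16}$. For an accurate estimate,
$$|\Pi(\theta'-\theta)|^2\le j^4/T\ \text{ for all $\theta'$ in the ellipsoid},\qquad r_\theta(\pi_{\hat\theta})\le Cj^4/T. \tag{12}$$
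The second bound follows from the first and Lemma 2(iii).

**Lemma 8.** *If $\hat\theta$ is accurate, every threatening $\theta'$ with $|\Pi(\theta'-\theta)|^2\le Cj^5/T$ lies within $1/j$ of a point of $B(\theta)$.*

*Proof.* Write $\theta'=\theta+h+v$ with $h\in S$ and $v\in S^\perp$. Take $\varepsilon=c/j$ with $c$ small. The point $\theta+(1+\varepsilon)v$ is within $1/j$ of $\theta'$, so it belongs to $\Theta$. If it were not in $B(\theta)$, then Lemma 2(iv), (12) and (10) would give $\hat r_{\theta'}(\pi_{\hat\theta})\le Cj^6/T$. Then $\theta'$ would not be threatening. ∎

Suppose Step 3 is executed. By Hoeffding's inequality and identifiability, outside a negligible event the new $G$ has smallest eigenvalue at least $cj^4$. The new ellipsoid then has diameter $O(j^{-1/2})$ and contains $\theta$, and the new estimate is accurate. Since $B(\theta)$ is bounded away from $\theta$, Lemma 8 shows that the ellipsoid contains no threatening point. So the new estimate is certified.

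Consequently, outside a negligible event the fallback is not used and
$$\sum_{t\in\text{batch }j}r_\theta(\pi_t)\le Cj^7. \tag{13}$$
Two facts follow. First, $R_n(\theta)=O((\log n)^{16})$, so Lemma 3 applies. Second, rare events also contribute only $O(1)$ to the total regret.

### 6.3 The typical event

Fix $\varepsilon$ as in the proof of Lemma 1. Let $\mathcal G_j$ be the event that the following hold.

- **(G1)** The Step 1 estimate is accurate.
- **(G2)** $\hat{\mathbb E}[\phi^*\phi^{*\top};E_\varepsilon]\succeq c\Pi$. Moreover, $\hat\kappa_{\theta'}(q^i)$ and $\hat D_{\theta',\theta''}(q^i)$ are within $1/j$ of their population values, for all $i\le j$ and $\theta',\theta''\in\Omega$.
- **(G3)** $\sum_{t\le T}\Delta_t\le T^{1/3}$ and $\|I_T-I\|\le C\{\rho(E_{1/j}^c)+1/j\}$.

We check that the complement of $\mathcal G_j$ is rare.

For (G1), there are $m\asymp j^{1/4}$ pilot patients. Lemma 6 with $u=\sqrt m$, together with Hoeffding's inequality for their design matrix, gives $|\tilde\theta-\theta|\le Cj^{-1/16}$ outside a rare event. By (9), the same bound holds for $\hat\theta$. The other conditions for accuracy were proved above.

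Condition (G2) follows from Hoeffding's inequality on a net of size polynomial in $j$.

The first part of (G3) follows from Markov's inequality. Given it, the number of inferior allocations up to time $T$ is at most $\#\{t\le T:X_t\notin E_{1/j}\}+CjT^{1/3}$. Hoeffding's inequality then gives the second part.

### 6.4 The cost of probing

Fix any $s>c_{\exp}$.

**Lemma 9.** *On $\mathcal G_j$, the chosen plan satisfies*
$$D_{\theta,\theta'}(q)\ge(\kappa_\theta(q)+\varepsilon_j)/s\quad\text{for all }\theta'\in B(\theta).$$

*Proof.* Assume $B(\theta)\neq\emptyset$, and fix $s_1\in(c_{\exp},s)$.

*A nearly optimal plan is available.* Take a feasible measure $w$ of cost less than $s_1$. It is a weak limit of measures having continuous densities with respect to $\rho\otimes(\text{counting measure})$: approximate it by finitely many atoms, and each atom by a normalized bump. The functions $\mathrm{KL}_{\theta,\theta'}$ are bounded and equicontinuous in $x$, so their integrals converge uniformly in $\theta'$. Scaling such a density and using the density of $(q^i)$, we find a fixed $i$ with
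$$\inf_{\theta'\in B(\theta)}D_{\theta,\theta'}(q^i)>\kappa_\theta(q^i)/s_1 .$$

*The set $\mathcal T$ is not too large.* On $E_\varepsilon$, the rule $\pi_{\hat\theta}$ selects the feature $\phi^*$. By (G2) and (12), each $\theta'\in\mathcal T$ has $|\Pi(\theta'-\theta)|^2\le Cj^5/T$. By Lemma 8, it lies within $1/j$ of $B(\theta)$. Hence the ratio (8) is at least $1/s_1$ for $q^i$, and therefore also for the chosen $q$.

*The set $\mathcal T$ is not too small.* Fix $\theta'\in B(\theta)$. By (1) and (12), $r_{\theta'}(\pi_{\hat\theta})\ge r_{\theta'}(\pi_\theta)-o(1)$. So $\theta'$ is threatening by (10). Lemma 2(i), (10) and (12) give
$$\hat{\mathbb E}\big(\phi_{a_{\hat\theta}(X)}\cdot(\theta'-\hat\theta)\big)^2\le C\big(|\Pi(\hat\theta-\theta)|^2+\hat r_\theta(\pi_{\hat\theta})\big)\le Cj^4/T .$$
Thus $\theta'\in\mathcal T$ for all large $j$.

Apply the last statement to each point of a finite $\alpha$-net of $B(\theta)$. By (G1), (G2) and (4), every $\theta'\in B(\theta)$ satisfies
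$$D_{\theta,\theta'}(q)\ge\frac{\kappa_\theta(q)+\varepsilon_j}{s_1}-Cj^{-1/16}-C\alpha\kappa_\theta(q).$$
Choose $\alpha$ small, and use $j^{-1/16}=o(\varepsilon_j)$. ∎

Number the Step 2 patients in batches up to $J$ as $i=1,\dots,N$. Then $N\le J^2$. Let $\kappa_i$ be the cost $\kappa_\theta(q)$ of the plan used for patient $i$.

**Lemma 10.** *Outside an event that is rare in $J$,*
$$\sum_{i\le N}\kappa_i+\tfrac14\varepsilon_JN\le s\sqrt J+CJ^{2/5}.$$

*Proof.* Let $z_i(\theta')$ be the increment of $\Lambda(\theta')$ at Step 2 patient $i$, and set it to zero for $i>N$. For $i\le N$, its conditional mean before that patient arrives is
$$\bar z_i(\theta')=D_{\theta,\theta'}(q)-D_{\theta,\hat\theta}(q).$$
Both $|z_i|$ and its Lipschitz constant in $\theta'$ are at most $C(1+|Y|)$, where $Y$ is the patient's response. This bound has bounded conditional moments of all orders.

Burkholder's inequality gives $\mathbb E|\sum_{i\le m}(z_i-\bar z_i)(\theta')|^p\le C_pm^{p/2}$ for every $p\ge2$. Take a union bound over $m\le J^2$ and over a $J^{-3}$-net of $\Omega$. Also discard the rare event that one of these responses exceeds $J$ in absolute value. Outside a rare event we obtain
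$$\Big|\sum_{i\le m}(z_i-\bar z_i)(\theta')\Big|\le CJ^{1/10}\sqrt m\qquad(m\le N,\ \theta'\in\Omega). \tag{14}$$

Put $J_0=\lfloor J^{1/5}\rfloor$. We may also assume that $\mathcal G_j$ holds for all $J_0<j\le J$. Batches up to $J_0$ contain at most $J^{2/5}$ Step 2 patients. If there are no later ones, the lemma follows.

Otherwise, consider the moment just before patient $N$. The estimate is not certified, so some threatening $\theta'$ in the ellipsoid has $\Lambda(\theta')\le\lambda_J$. By (12) and Lemma 8, this $\theta'$ is within $1/J_0$ of $B(\theta)$.

Lemma 9 and (G1) then show that every Step 2 patient after batch $J_0$ has
$$\bar z_i(\theta')\ge\frac{\kappa_i+\varepsilon_J}{s}-CJ_0^{-1/16}\ge\frac{\kappa_i+\varepsilon_J/2}{s}.$$
For the earlier patients, $\bar z_i\ge-C$. By (14),
$$\lambda_J\ge\frac1s\sum_{i\le N}\big(\kappa_i+\varepsilon_J/2\big)-CJ^{2/5}-CJ^{1/10}\sqrt N .$$
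Finally, $CJ^{1/10}\sqrt N\le\varepsilon_JN/(4s)+C'J^{1/5}/\varepsilon_J$. Rearranging proves the lemma. ∎

Since $\sum_{i\le N}\kappa_i\le CJ^2$ always, Lemma 10 gives
$$\mathbb E\sum_{i\le N}\kappa_i\le(s+o(1))\sqrt J. \tag{15}$$
It also gives $N\le C\sqrt J\log J<J$ outside a rare event. In that case Step 2 of batch $J$ ends by certification. So Step 3 is executed only on a rare event.

### 6.5 The cost of the plug-in rule

Work on $\mathcal G_j$. Write the Step 1 estimate as $\hat\theta=\theta+h+v$ with $h\in S$ and $v\in S^\perp$. It is interior to $\Omega$, so the score equation gives
$$\bar G(h+v)=\sqrt T\,Z_T+O(j^2),\qquad\bar G=\sum_{t\le T}\bar b_t\,\phi_t\phi_t^\top .$$
Here $\bar b_t$ is the average of $b''$ between $\eta_t$ and $\eta_{\hat\theta}(X_t,A_t)$.

By (G1) and (G3), $\bar G/T=I+o(1)$. By Lemma 2(i) and (G3),
$$|\bar Gv|\le C\sum_{t\le T}|\phi_t^\perp|\le CT^{1/3}.$$
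Since $I$ is invertible on $S$, it follows that
$$\sqrt T\,h=I^+Z_T+o(1)(1+|Z_T|), \tag{16}$$
where the $o(1)$ is uniform on $\mathcal G_j$. Lemma 3 and $t_{j+1}/t_j\to1$ now give the central limit theorem in (c).

Lemma 2(iii), (16) and $\mathbb EZ_TZ_T^\top\to I$ also give
$$T\,\mathbb E\big[r_\theta(\pi_{\hat\theta});\mathcal G_j\big]\le\mathbb EQ(I^+Z_T)+o(1)=c_{\rm bd}+o(1). \tag{17}$$

### 6.6 Proof of (c)

Let $t_J<n\le t_{J+1}$, so that $\sqrt J\sim\log n$. We bound the regret of all batches up to $J$. A Step 2 patient has conditional regret at most $\kappa_\theta(q)+r_\theta(\pi_{\hat\theta})$. So there are four contributions.

- Batches in which $\mathcal G_j$ fails or Step 3 is executed contribute $O(1)$, by (13).
- Pilot patients contribute $O(J^{1/4})$.
- Probes contribute at most $(s+o(1))\sqrt J$, by (15).
- By (17), the plug-in allocations in Steps 2 and 4 contribute at most
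$$\sum_{j\le J}\frac{n_j}{t_j}\big(c_{\rm bd}+o(1)\big)=(c_{\rm bd}+o(1))\sqrt J .$$

Thus $\limsup R_n(\theta)/\log n\le s+c_{\rm bd}$. The design does not depend on $s$, so we may let $s\downarrow c_{\exp}$. This completes the proof of the Theorem. ∎
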